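\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}

\title{On Variable-Disjoint Factorization of Noncommutative Polynomials:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvind, Joglekar and Rattan proved that a noncommutative polynomial $f$ splits
in only one way into variable-disjoint irreducible factors, and that finding
these factors is equivalent to Polynomial Identity Testing. We give a simpler
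proof of their theorem, over every field and in all of its input models.
\begin{itemize}
\item Call a monomial of $f$ \emph{saturated} if no insertion of a nonempty word
  turns it into another monomial of $f$. One lemma reads all the factors off any
  saturated monomial. It gives both the uniqueness of the factors and the
  correctness of the algorithm.
\item A saturated monomial can be found by inserting letters greedily, so the
  algorithm needs only two-sided quotients of $f$. One matrix formula computes
  these for arithmetic circuits, branching programs and black boxes alike.
\end{itemize}
\end{abstract}

\section{Introduction}

Fix a field $\F$ and a set $X$ of $n$ noncommuting variables. The ring $\FX$ has
the words over $X$ as a basis, multiplied by concatenation. The empty word is
$\epsilon$. We write $f(w)$ for the coefficient of the word $w$ in $f$, and call
$w$ a \emph{monomial of $f$} if $f(w)\ne0$. The variables that appear in
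monomials of $f$ form the set $\var(f)$.

The ring has no zero divisors. Both the total degree and the degree in any one
variable add when nonzero polynomials are multiplied. In particular
$\var(gh)=\var(g)\cup\var(h)$ for nonzero $g,h$, and $gh$ is a nonzero constant
only if $g$ and $h$ both are.

\subsection*{Factorization and Identity Testing}

Polynomial Identity Testing (PIT) asks whether a succinctly described polynomial
is zero. For commuting variables it is closely tied to factorization. Shpilka
and Volkovich \cite{SV10} related it to finding variable-disjoint factors, and
Kopparty, Saraf and Shpilka \cite{KSS14} related it to finding all irreducible
factors.

\subsection*{The Noncommutative Case}

Irreducible factors in $\FX$ are determined only up to similarity \cite{Co63},
as in $x(yx+1)=(xy+1)x$. Arvind, Joglekar and Rattan \cite{AJR15} showed that
uniqueness up to scalars returns when the factors must use disjoint sets of
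variables. They also showed that computing such factors is equivalent to PIT.
Their proof is the only one we know of. Later work factors polynomials in
nonassociative rings \cite{ADMR17}, and completely factors algebraic branching
programs (ABPs) over finite fields by way of Cohn's theory \cite{AJ22}.

The proof in \cite{AJR15} has three parts. Uniqueness comes from three lemmas,
which compare the supports, variable sets and coefficients of two
factorizations, followed by an induction. The algorithm extracts homogeneous
parts, searches for a monomial of top degree, and removes factors one at a time.
The black-box version needs two more lemmas and three families of matrices.

\subsection*{Our Results}

We reprove the theorem of \cite{AJR15} in full: uniqueness
(Theorem~\ref{unique}), the algorithms for circuits and ABPs
(Theorem~\ref{algo}), the equivalence with PIT (Theorem~\ref{equiv}), and the
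black-box algorithm (Theorem~\ref{bb}). These are Theorems 2.6, 2.7, 2.9 and
2.10 of its arXiv version, to which all our comparisons refer. The
simplification has two sources.

\begin{itemize}
\item We describe every factor explicitly in terms of one saturated monomial
  (Lemma~\ref{main}). The proof needs only a product rule for quotients. It
  compares no two factorizations and uses no induction, and uniqueness is
  immediate from the description.
\item Saturation is weaker than having top degree, and it can be reached using
  the same quotients that give the factors. The computation of degrees and
  homogeneous parts therefore disappears, and Lemma~\ref{matrix} serves all
  three input models.
\end{itemize}

Several ingredients are inherited. Splitting a monomial and testing the two
resulting quotients is Davenport's method for homogeneous polynomials, presented
by Caruso \cite{Ca10}. Remark~1 there is a homogeneous precursor of the last
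step of Lemma~\ref{main}. The same test with a disjointness check, the use of
two-sided quotients as factors, and the gadget $f+yz$ are all in \cite{AJR15}.
Evaluating a polynomial on the transition matrices of an automaton is a known
technique \cite{AMS10}, used for quotients in \cite{AJR15,ADMR17}, and
Lemma~\ref{matrix} is an instance of it. Our contribution is the use of
saturated monomials and the resulting single argument.

\section{Variable-Disjoint Factorization}

\begin{definition}
A \emph{variable-disjoint factorization} of a nonconstant $f\in\FX$ is an
equation $f=g_1\cdots g_r$ in which the $g_j$ are nonconstant and the sets
$\var(g_j)$ are pairwise disjoint. We call $f$ \emph{variable-disjoint
irreducible} if there is no such equation with $r=2$. A variable-disjoint
factorization is \emph{complete} if each $g_j$ is variable-disjoint irreducible.
\end{definition}

For words $u,v$, the \emph{quotient} of $f$ by $u$ and $v$ is
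\[
u^{-1}fv^{-1}=\sum_w f(uwv)\,w .
\]
We omit $u$ or $v$ when it is empty. Thus $u^{-1}f$ and $fv^{-1}$ are the left
and right partial derivatives of \cite{AJR15}. These two operations are linear,
commute with each other, and introduce no new variables. We say that $u$
\emph{avoids} $h$ if no letter of $u$ lies in $\var(h)$.

\subsection{Uniqueness of the factors}

\begin{lemma}\label{rule}
If $u$ avoids $h$, then $u^{-1}(gh)=(u^{-1}g)h$. If $v$ avoids $g$, then
$(gh)v^{-1}=g(hv^{-1})$.
\end{lemma}

\begin{proof}
By bilinearity we may take $g$ and $h$ to be words. A prefix of $gh$ that
contains no letter of $h$ is a prefix of $g$. The second statement is the mirror
image.
\end{proof}

\begin{definition}
A \emph{split} of a word $m$ is a pair of words $(u,v)$, possibly empty, with
$uv=m$. A monomial $m$ of $f$ is \emph{saturated} if $u^{-1}fv^{-1}$ is the
constant $f(m)$ for every split $(u,v)$ of $m$. A split of such an $m$ is a
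\emph{cut} if $L=fv^{-1}$ and $R=u^{-1}f$ satisfy
\begin{equation}\label{cut}
f(m)\,f=LR \qquad\text{and}\qquad \var(L)\cap\var(R)=\emptyset .
\end{equation}
\end{definition}

Every monomial of top degree is saturated, but others may be too. In
$f=(1+x)(y+z^2)$ the monomial $xy$ is saturated, and its cut $(x,y)$ gives
$L=1+x$ and $R=y+z^2$.

\begin{lemma}\label{main}
Let $f=g_1\cdots g_r$ be a complete variable-disjoint factorization, and let $m$
be a saturated monomial of $f$. Then $m$ has exactly $r+1$ cuts. If they are
listed from left to right as $(u_0,v_0),\ldots,(u_r,v_r)$, then each $g_j$ is a
nonzero scalar multiple of $u_{j-1}^{-1}fv_j^{-1}$.
\end{lemma}

\begin{proof}
Write $m=m_1\cdots m_r$ with $m_j$ a monomial of $g_j$. For $0\le j\le r$ put
\[
u_j=m_1\cdots m_j,\quad v_j=m_{j+1}\cdots m_r,\quad
p_j=g_1\cdots g_j,\quad q_j=g_{j+1}\cdots g_r .
\]
Then $u_j$ avoids $q_j$, and $v_j$ avoids $p_j$. Saturation and Lemma~\ref{rule}
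give
\[
f(m)=u_j^{-1}fv_j^{-1}=(u_j^{-1}p_j)(q_jv_j^{-1}).
\]
So $\alpha_j=u_j^{-1}p_j$ and $\beta_j=q_jv_j^{-1}$ are nonzero constants with
product $f(m)$. By Lemma~\ref{rule} again,
\begin{equation}\label{three}
fv_j^{-1}=\beta_jp_j,\qquad u_j^{-1}f=\alpha_jq_j,\qquad
u_{j-1}^{-1}fv_j^{-1}=\alpha_{j-1}\beta_j\,g_j\quad(j\ge1).
\end{equation}
The first two equations show that $(u_j,v_j)$ is a cut. The third is the claimed
formula. It also shows that $m_j\ne\epsilon$, since otherwise its left side
would be constant by saturation. Hence these $r+1$ cuts are distinct.

Any other split has the form $(u_{j-1}a,\,bv_j)$, where $ab=m_j$ and
$a,b\ne\epsilon$. Suppose it is a cut, with $L$ and $R$ as in \eqref{cut}. The
word $u_{j-1}a$ is a monomial of $L$ and $bv_j$ is a monomial of $R$, each with
coefficient $f(m)$. As $L$ and $R$ share no variable, $u_{j-1}$ avoids $R$ and
$v_j$ avoids $L$. Therefore
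\[
f(m)\,\alpha_{j-1}\beta_j\,g_j=u_{j-1}^{-1}(LR)v_j^{-1}
=(u_{j-1}^{-1}L)(Rv_j^{-1}).
\]
The last two factors share no variable. They are nonconstant because they have
the monomials $a$ and $b$ respectively. This contradicts the variable-disjoint
irreducibility of $g_j$.
\end{proof}

\begin{theorem}\label{unique}
Every nonconstant $f\in\FX$ has a complete variable-disjoint factorization. The
ordered sequence of its factors is unique up to multiplying them by nonzero
scalars.
\end{theorem}

\begin{proof}
A variable-disjoint factorization has at most $\deg f$ factors, and one with the
most factors is complete. For uniqueness, fix a saturated monomial $m$. The cuts
and quotients in Lemma~\ref{main} depend only on $f$ and $m$.
\end{proof}

\subsection{Equivalence with identity testing}

Edges of an ABP are labelled by affine linear forms. We use two published
identity tests, whose running times we count in field operations.
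\begin{itemize}
\item A nonzero polynomial of degree at most $D$ takes a nonzero value, with
  probability at least $1/2$, on random matrices of dimension $O(D)$. The
  entries are drawn from a large enough finite subset of $\F$, or of an
  extension if $\F$ is small (Bogdanov and Wee \cite{BW05}).
\item Whether a given ABP computes zero can be decided in deterministic
  polynomial time (Raz and Shpilka \cite{RS05}).
\end{itemize}

\begin{lemma}\label{matrix}
Let $uv=y_1\cdots y_k$ with each $y_i\in X$, and let $E_{i,j}$ denote the matrix
units with indices in $\{0,\ldots,k\}$. For $x\in X$ set
\[
T_x=x\,E_{|u|,|u|}+\sum_{i:\,y_i=x}E_{i-1,i}.
\]
Then $u^{-1}fv^{-1}$ is the $(0,k)$ entry of the matrix $f(T)$ obtained by
substituting $T_x$ for each $x$.
\end{lemma}

\begin{proof}
Take the path $0\to1\to\cdots\to k$, and give its $i$th edge label $y_i$ and
weight $1$. For each $x\in X$, add at vertex $|u|$ a loop with label $x$ and
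weight $x$. Then $T_x$ is the weighted adjacency matrix of the edges labelled
$x$. There is one walk from $0$ to $k$ for each word $w$ of loops, and it has
label $uwv$ and weight $w$. This proves the lemma when $f$ is a word, and
linearity gives the rest.
\end{proof}

\begin{theorem}\label{algo}
Let $f$ be a nonconstant polynomial of degree at most $d$, given by a circuit or
an ABP of size $s$. Its complete variable-disjoint factorization can be
computed, in the same representation, in deterministic time $\poly(s,d)$ with
$O(nd^2)$ calls to PIT for that representation. Without an oracle, this takes
randomized time $\poly(s,d)$ for circuits and deterministic polynomial time for
ABPs.
\end{theorem}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Start with $m=\epsilon$. While some split $(u,v)$ of $m$ and some $x\in X$
  satisfy $(ux)^{-1}fv^{-1}\ne0$, replace $m$ by $uxv$.
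\item Check \eqref{cut} for every split of $m$. For disjointness, use the fact
  that $x\in\var(g)$ exactly when $g-g|_{x=0}\ne0$.
\item List the cuts from left to right as $(u_0,v_0),\ldots,(u_r,v_r)$, and
  output $f_j=u_{j-1}^{-1}fv_j^{-1}$ for $1\le j\le r$.
\end{enumerate}

Throughout Step~1, some split $(u,v)$ of $m$ has $u^{-1}fv^{-1}\ne0$. This holds
at the start, and after a replacement the split $(ux,v)$ witnesses it. Hence
$|m|\le d$, and there are at most $d$ replacements. When the loop stops, no
quotient $u^{-1}fv^{-1}$ with $uv=m$ has a nonempty monomial, so each equals its
constant term $f(m)$. One of them is nonzero, so $m$ is a saturated monomial. By
Lemma~\ref{main} the output is correct.

The algorithm makes $O(nd^2)$ zero tests. Each tested polynomial has degree at
most $2d$. It is formed from at most four quotients of $f$ by products,
differences and setting a variable to zero. Here $f$ counts as a quotient, and
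so does $f(m)=m^{-1}f$. Circuits and ABPs support these operations, so it
remains to represent the quotients. We use Lemma~\ref{matrix}, always with
$k\le d+1$.
\begin{itemize}
\item In a circuit, replace each gate by the entries of its value at $T$. This
  multiplies the size by $O((k+1)^3)$.
\item In an ABP, make copies $0,\ldots,k$ of each vertex. For an edge labelled
  $\ell$, join copy $i$ of its tail to copy $j$ of its head by the affine form
  $\ell(T)_{i,j}$. Start at copy $0$ of the source and end at copy $k$ of the
  sink.
\end{itemize}
Finally, answer the tests by \cite{RS05} for ABPs and by \cite{BW05} for
circuits. In the latter case, repeating each test $O(\log(nd+1))$ times makes
all the answers correct with probability at least $2/3$.
\end{proof}

\begin{remark}\label{scale}
Since $\alpha_0=\beta_r=1$, equation \eqref{three} gives
$f_1\cdots f_r=f(m)^{r-1}f$. To make the product exactly $f$, divide
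$f_2,\ldots,f_r$ by $f(m)$, which is the value of $m^{-1}f$ at zero.
\end{remark}

\begin{theorem}\label{equiv}
For circuits of polynomial degree, and likewise for ABPs, variable-disjoint
factorization and PIT are equivalent under deterministic polynomial-time
reductions.
\end{theorem}

\begin{proof}
Theorem~\ref{algo} is one direction. For the other, given $f$, take new
variables $y,z$ and factor $f+yz$. Its monomial $yz$ is saturated. The split
$(y,z)$ has $L=y$ and $R=z$, so it is a cut exactly when $f=0$. By
Lemma~\ref{main}, there are two factors if $f=0$ and one otherwise.
\end{proof}

The bounds of \cite[Theorem~2.8]{AJR15} for sparse input follow from the same
lemma.

\begin{corollary}
Let $f$ be given as a list of its monomials and their coefficients. Its
variable-disjoint irreducible factors can be computed, as padded lists and up to
scalars, in logspace-uniform $\mathrm{AC}^0$ over a fixed finite field and in
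logspace-uniform $\mathrm{TC}^0$ over $\mathbb{Q}$.
\end{corollary}

\begin{proof}
Let $m$ be the first listed monomial of top degree, and test all its splits
$(u,v)$ in parallel. If $L$ and $R$ share no variable, then distinct pairs of
their monomials have distinct products. So \eqref{cut} is equivalent to the
following two conditions.
\begin{itemize}
\item For all monomials $av$ and $ub$ of $f$, the words $a,b$ share no letter
  and $f(m)f(ab)=f(av)f(ub)$.
\item Every monomial of $f$ is such a product $ab$.
\end{itemize}
These are polynomially many string comparisons and equations between products of
two coefficients. The comparisons are in $\mathrm{AC}^0$. The equations are in
$\mathrm{AC}^0$ over a fixed finite field and in $\mathrm{TC}^0$ over
$\mathbb{Q}$. For each pair of consecutive cuts, the factor of Lemma~\ref{main}
is obtained by deleting the given prefix and suffix from the monomials that have
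both.
\end{proof}

\subsection{The black-box algorithm}

A \emph{black box} for $f$ takes a tuple $M=(M_x)_{x\in X}$ of square matrices
of a common dimension, over $\F$ or an extension, and returns $f(M)$.

\begin{theorem}\label{bb}
Let a nonconstant $f$ of degree at most $D$ be given by a black box. A
randomized algorithm running in time $\poly(n,D)$ produces, with probability at
least $2/3$, a black box for each variable-disjoint irreducible factor of $f$.
Evaluating a factor on $t\times t$ matrices then takes one query to $f$, of
dimension at most $(D+1)t$.
\end{theorem}

\begin{proof}
To evaluate $u^{-1}fv^{-1}$ at $M$, replace the entries $0,1,x$ of each $T_x$ by
the blocks $0,I_t,M_x$, and query $f$ on the resulting matrices. By
Lemma~\ref{matrix}, the $(0,k)$ block of the answer is the required value. Thus
every polynomial tested in the proof of Theorem~\ref{algo} can be evaluated with
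at most four queries, and the repeated test of \cite{BW05} applies to it. Run
that algorithm once and store $m$ and its cuts. Each $f_j$ is then a fixed
quotient with $k\le D$, and may be rescaled as in Remark~\ref{scale}.
\end{proof}

\section{Concluding Remarks}

The results on multilinear and homogeneous polynomials in
\cite[Section~3]{AJR15} are reductions to variable-disjoint factorization, so
they can rest on the proof given here.

The argument does not reach unrestricted factorization, because
Lemma~\ref{rule} fails when the factors share variables. For $g=xy+1$ and $h=x$
we have $x^{-1}(gh)=yx+1$, whereas $(x^{-1}g)h=yx$. The extra term comes from
the second factorization $gh=x(yx+1)$.

\begin{thebibliography}{ADMR17}

\bibitem[ADMR17]{ADMR17} {\sc V. Arvind, R. Datta, P. Mukhopadhyay, S. Raja,}
  Efficient identity testing and polynomial factorization over non-associative
  free rings. arXiv:1705.00140, 2017.

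\bibitem[AJ22]{AJ22} {\sc V. Arvind, P. S. Joglekar,} On efficient
  noncommutative polynomial factorization via Higman linearization.
  arXiv:2202.09883, 2022.

\bibitem[AJR15]{AJR15} {\sc V. Arvind, P. S. Joglekar, G. Rattan,} On the
  complexity of noncommutative polynomial factorization. arXiv:1501.00671, 2015.
  Journal version in {\sl Information and Computation,} 2018.

\bibitem[AMS10]{AMS10} {\sc V. Arvind, P. Mukhopadhyay, S. Srinivasan,} New
  results on noncommutative and commutative polynomial identity testing. {\sl
  Computational Complexity,} 19(4):521--558, 2010.

\bibitem[BW05]{BW05} {\sc A. Bogdanov, H. Wee,} More on noncommutative
  polynomial identity testing. {\sl Proc. 20th Conference on Computational
  Complexity,} 92--99, 2005.

\bibitem[Ca10]{Ca10} {\sc F. Caruso,} Factorization of non-commutative
  polynomials. arXiv:1002.3180, 2010.

\bibitem[Co63]{Co63} {\sc P. M. Cohn,} Noncommutative unique factorization
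  domains. {\sl Transactions of the American Mathematical Society,}
  109:313--331, 1963.

\bibitem[KSS14]{KSS14} {\sc S. Kopparty, S. Saraf, A. Shpilka,} Equivalence of
  polynomial identity testing and deterministic multivariate polynomial
  factorization. {\sl Proc. 29th Conference on Computational Complexity,} 2014.

\bibitem[RS05]{RS05} {\sc R. Raz, A. Shpilka,} Deterministic polynomial identity
  testing in non-commutative models. {\sl Computational Complexity,}
  14(1):1--19, 2005.

\bibitem[SV10]{SV10} {\sc A. Shpilka, I. Volkovich,} On the relation between
  polynomial identity testing and finding variable disjoint factors. {\sl Proc.
  ICALP,} 2010.

\end{thebibliography}
\end{document}
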